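\documentclass[pra,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bbold}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{\mathbb{1}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Inferring causal structure without a promise: a generic quantum advantage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passively observing two classical variables does not determine how the later one would respond to an intervention on the earlier one. For two qubits, Ried \textit{et al.} showed that projective measurements do determine this, up to a binary ambiguity, if one is promised a probabilistic mixture of a unitary channel and a maximally entangled state. We show that this advantage needs neither a promise nor noiseless mechanisms. For $d$-level systems, a random causal map is, with overwhelming probability, the only causal map compatible with its passive statistics, as long as its rank is below a fixed fraction of the maximum, $d^3$. This range is optimal up to the value of the fraction, and the reconstruction is stable under errors in the data. We also obtain exact results in low dimensions, for both probabilistic and coherent combinations of a direct cause and a common cause. In particular, the binary ambiguity occurs only for qubits. Passive observation can therefore achieve complete causal tomography, although it measures only about a quarter of the parameters when $d$ is large.
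\end{abstract}

\maketitle

``No causes in, no causes out.'' Cartwright's maxim~\cite{Cartwright} holds that observed correlations yield causal conclusions only when causal assumptions are supplied along with them. We ask whether this remains true for two quantum systems about which nothing is assumed except their dimensions and their order in time. We find that, for a large class of processes, it does not.

The classical obstacle is familiar from medicine. Hospital records show how patients who chose a drug fared with it, and how patients who declined it fared without it. They say nothing about how either group would have fared under the other option. The gap must be filled by a randomized trial or by an assumption~\cite{Pearl}.

Ried \textit{et al.}~\cite{Ried} discovered that quantum correlations can be more informative. They considered two qubits that are promised to be related by a probabilistic mixture of a unitary channel (a direct cause) and a maximally entangled state (a common cause). Projective measurements then reveal the mixing probability and, up to a binary ambiguity, both mechanisms. They left open what such measurements reveal about general mechanisms.

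Later work has mostly either kept a promise or asked for less than the full mechanism. K\"ubler and Braun~\cite{Kubler} treated mixtures of unital qubit channels and states with maximally mixed marginals. They found the range of mixing probabilities compatible with the data, and discussed further constraints that make the solution unique. Other schemes discriminate direct from common causes~\cite{Zhang,Xu}, or decide which causal structures are compatible with given statistics~\cite{Fitzsimons,Song,Liu,Hayashi,Tolotti}. Identification criteria are also available when a larger causal graph is known~\cite{Friend}. For an arbitrary process, projective measurements are known to be informationally incomplete~\cite{Kuah,Milz}. White \textit{et al.}~\cite{White} used positivity to bound properties of a process from incomplete data, in the setting of unitary control.

In this article, we prove that positivity typically supplies \emph{all} of the missing information in high dimensions. The two causal pathways may act simultaneously, and the noise may be within a constant number of bits of the maximum. The observer need not know any of this in advance, because the data exclude every other explanation. We then give exact results for small systems.

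{\bf The quantum causal inference problem.}
We use the framework of Ref.~\cite{Ried}. A system $A$ precedes a system $B$, and both have dimension $d\ge2$. The versions of $A$ before and after it is probed are called $C$ and $D$. Whatever circuit connects them is described by a \emph{causal map} $\mathcal{E}_{CB|D}$, a channel whose output $C$ does not depend on its input $D$. We represent it by its Choi operator $W$ on $DCB$. The possible Choi operators are those with
\begin{equation}\label{causal}
W\ge0,\qquad \Tr_B W=\id_D\otimes\rho_C
\end{equation}
for some state $\rho_C$. The rank $r\le d^3$ of $W$ is the number of Kraus operators, and measures the noise. To solve the causal inference problem completely is to determine $W$.

{\bf What passive observation measures.}
In the passive observation scheme, $A$ is measured in an orthonormal basis and is left in the state $\ket\psi$ that was found. The basis varies from run to run, and state tomography is performed on $B$. (Ref.~\cite{Kubler} calls this the active quantum-observational scheme.) The data are the unnormalized conditional states of $B$,
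\begin{equation}\label{data}
\omega(\psi)=\big(\bra{\bar\psi}_D\bra{\psi}_C\big)\,W\,\big(\ket{\bar\psi}_D\ket{\psi}_C\big),
\end{equation}
where the bar denotes complex conjugation. The probes span only $d^2(d+1)^2/4$ of the $d^4$ dimensions of the operator space of $DC$~\cite{Milz}. Finitely many bases therefore give all of the data, and for large $d$ about three quarters of the parameters of $W$ go unmeasured.

We call $W$ \emph{passively identifiable} if no other causal map, of any rank or structure, produces the same function $\omega$. The classical analogue of this property never holds. A classical causal map specifies the distribution of $B$ for every pair of values of $C$ and $D$, and the entries with $C\ne D$ can be changed without affecting any observation.

{\bf Causal tomography without a promise.}
The hard case singled out in Ref.~\cite{Ried} is that of a maximally mixed $\rho_C$. Every causal map with this marginal and with rank at most $r$ has the following realization. System $C$ starts in the state $\ket{\Phi^+}=d^{-1/2}\sum_i\ket{ii}$ with a hidden system $E$. An isometry $J$ takes $DE$ to $BF$, and the $r$-dimensional system $F$ is discarded. This requires $r\ge d$, and $r=d$ describes a unitary interaction of $D$ with $E$. By a \emph{random causal map of rank $r$} we mean the one obtained from a Haar-distributed $J$. We measure the discrepancy between two sets of data by
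\begin{equation}\label{eta}
\eta^2=\int d\psi\,\|\omega'(\psi)-\omega(\psi)\|_2^2,
\end{equation}
where $d\psi$ is the uniform probability measure on unit vectors.

\smallskip\noindent
{\bf Result 1.} \emph{There is an absolute constant $\kappa>0$ such that, whenever $d\le r\le\kappa d^3$, a random causal map $W$ of rank $r$ is passively identifiable with probability $1-O(e^{-d^2})$. With the same probability, all causal maps $W'$ satisfy}
\begin{equation}\label{stable}
\|W'-W\|_1=O(rd^2\eta).
\end{equation}
\emph{Conversely, no causal map of rank $r\ge d^3/2+d^2$ is passively identifiable.}
\smallskip

The proof is given in section~\ref{generic} of the appendix. Its strategy comes from compressed sensing, where a low-rank matrix is shown to be the unique solution by means of a dual certificate~\cite{CandesRecht,Gross}, and where positivity alone can enforce uniqueness~\cite{CandesLi,Kalev}. The usual constructions of a certificate rely on independent random measurements. Here the measured subspace is fixed, and its orthogonal complement contains matrices of rank two, so the restricted isometry property fails. We draw on the randomness of the process instead, together with the symmetry of the measurement scheme.

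{\bf Combinations of a channel and a state.}
Result~1 concerns large $d$. For the scenarios that have been realized in the laboratory, and for noisy versions of them, an algebraic argument works in low dimensions as well.

Fix a channel from $D$ to $B$ with Kraus operators $U_1,\dots,U_a$, and a state
\begin{equation}
\rho_{CB}=\sum_{j=1}^b(\id\otimes V_j)\ket{\Phi^+}\bra{\Phi^+}(\id\otimes V_j)^\dagger
\end{equation}
with $\sum_jV_j^\dagger V_j=\id$. They define a purely direct-cause map $W^{\rm dc}$ and a purely common-cause map $W^{\rm cc}$, both with $\rho_C=\id/d$. By a \emph{combination} of the two we mean any causal map whose support lies within that of $W^{\rm dc}+W^{\rm cc}$. This includes the probabilistic mixtures $(1-p)W^{\rm dc}+pW^{\rm cc}$. It also includes coherent mixtures, such as the partial swap of MacLean \textit{et al.}~\cite{MacLean}.

\smallskip\noindent
{\bf Result 2.} \emph{(i) If $a+b\le d-1$, then for almost every channel and state, all combinations are passively identifiable.}

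\emph{(ii) Let $a=b=1$, so that $U$ and $V$ are unitary. All combinations are passively identifiable if $d\ge3$ and $U^\dagger V$ is not antisymmetric, or if $d=2$ and $U^\dagger V$ is symmetric.}

\emph{(iii) If $a=b=1$ and $d\ge3$, then for all $U$, $V$ and $p$, the probabilistic mixture is the only probabilistic mixture of a direct cause and a common cause that fits its data.}
\smallskip

The proof is in section~\ref{combinations}. Part (iii) shows that the binary ambiguity of Ref.~\cite{Ried} is peculiar to qubits. Part (ii) removes the promise as well, and does so without exception in odd dimensions, where no unitary is antisymmetric. The qubit case of (ii) includes $U=V=\id$. The ideal probabilistic swap of Ref.~\cite{Ried} and the ideal partial swap of Ref.~\cite{MacLean} are therefore both fixed by passive observation alone.

{\bf Mixtures with a biased marginal.}
When $\rho_C$ is not maximally mixed, the choice of basis can signal to $B$ and so expose a direct cause~\cite{Ried,Kubler}. Coherence of the channel is then not needed for a quantum advantage~\cite{Liu}. Under a promise of mixing, this effect in fact determines the whole map, whatever the noise.

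\smallskip\noindent
{\bf Result 3.} \emph{Suppose one is promised a probabilistic mixture of a direct cause and a common cause that share the same marginal $\rho_C$. If $\rho_C\ne\id/d$, then passive observation determines the causal map, for every channel, every state and every $d\ge2$.}
\smallskip

This is shown in section~\ref{biased}. Table~\ref{summary} compares the three results with the closest earlier ones.

\begin{table*}
\begin{tabular}{|l|c|l|c|l|}
\hline
 & Dimension & Causal scenario & Promise? & What is determined\\
\hline
Ref.~\cite{Ried} & $2$ & unitary mixed with maximally entangled state & Yes & map, up to binary ambiguity\\
Ref.~\cite{Kubler} & $2$ & unital channel mixed with unital state & Yes & range of $p$, in general\\
\hline
Result 1 & large & random causal map of rank up to $\kappa d^3$ & No & entire map\\
Result 2 & $\ge3$ & combinations with $a+b<d$, almost all mechanisms & No & entire map\\
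Result 3 & $\ge2$ & any mixture with shared marginal $\rho_C\neq\id/d$ & Yes & entire map\\
\hline
\end{tabular}
\caption{{\bf Causal inference by passive observation.} A promise means that the observer is told the class of scenarios in advance. Without one, uniqueness holds among all causal maps.}
\label{summary}
\end{table*}

\section*{Discussion}

Passive data constrain a classical causal map only on the diagonal $C=D$, and positivity does not tie the other entries to it. Quantum data also lie on a diagonal, but there is one such diagonal for every basis. Together they can confine $W$ to a face of the positive cone on which the measurement is injective. The maps for which this happens need not be close to pure: in Result~1, the entropy of the Choi state can be $3\log d-O(1)$.

Since $W$ describes an open system that is initially correlated with its environment, such dynamics can often be characterized without repreparing the system. It is enough to have repeatable measurements in a variable basis.

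Several questions remain. We have not estimated $\kappa$, and Result~1 is empty for $d<\kappa^{-1/2}$. Is there a sharp threshold in $r/d^3$, and where does it lie? Does Result~1 hold for other marginals $\rho_C$, where the symmetry that we use is absent? Exactly which qubit maps are passively identifiable?

\section*{Methods}

All results in this article are analytical. To reconstruct a causal map from data, one minimizes the discrepancy~\eqref{eta} subject to Eq.~\eqref{causal}. This is a convex program and involves no assumption about the rank. The true map is feasible, so the statistics of the best fit differ from the exact ones by at most twice the error in the data. Eq.~\eqref{stable} then bounds the error in the map.

The observer need not trust that the process was drawn at random. Uniqueness follows from the two inequalities~\eqref{cond1} and~\eqref{cond2} below. These depend only on the support of a candidate map and can be checked by linear algebra after the fit.

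\newpage
\begin{center}
\textbf{\large Appendix}
\end{center}

\section{Generic causal maps}\label{generic}

We write $n=d^3$ and $\langle X,X'\rangle=\Tr\,X^\dagger X'$. The trace, Hilbert-Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$. For a linear map acting on matrices, $\|\cdot\|$ is the norm induced by $\|\cdot\|_2$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants only.

\subsection{A certificate of identifiability}\label{certificate}

In this section, we reduce passive identifiability to two inequalities. No randomness is involved.

An operator on $DCB$ is a tensor $X_{ijb,klb'}$ with six index slots. Eq.~\eqref{data} reads
\begin{equation}
\omega(\psi)_{bb'}=\sum_{ijkl}W_{ijb,klb'}\,\psi_i\bar\psi_j\bar\psi_k\psi_l .
\end{equation}
Let $\alpha$ exchange the slots $i$ and $l$, and let $\beta$ exchange $j$ and $k$. These are commuting, self-adjoint, unitary maps on matrices, and $(\alpha X)^\dagger=\beta(X^\dagger)$. The data depend only on $(1+\alpha)(1+\beta)W$.

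They also determine it. For a tensor $S_{ijkl}$ that is symmetric under both exchanges, the fourth moments of a uniform unit vector give
\begin{equation*}
\int d\psi\,\Big|\sum S_{ijkl}\psi_i\bar\psi_j\bar\psi_k\psi_l\Big|^2
=\frac{4\|S\|_2^2+16\|S'\|_2^2+4|S''|^2}{d(d+1)(d+2)(d+3)},
\end{equation*}
where $S'_{kl}=\sum_iS_{iikl}$ and $S''=\Tr\,S'$. Summing over $b,b'$, we find that the difference $\Delta=W'-W$ of two causal maps obeys
\begin{equation}\label{xi}
\xi\equiv\|(1+\alpha)(1+\beta)\Delta\|_2\lesssim d^2\eta .
\end{equation}

Both $\alpha$ and $\beta$ commute with conjugation by the unitaries
\begin{equation}\label{group}
g=\bar u_D\otimes u_C\otimes u'_B,\qquad u,u'\in U(d).
\end{equation}
The operators that commute with every such $g$ are spanned by $\id$ and $\Phi\equiv\ket{\Phi^+}\bra{\Phi^+}_{DC}\otimes\id_B$. Let $\Theta$ be the orthogonal projection onto this span. It commutes with $\alpha$ and $\beta$, because $\alpha\id=\beta\id=d\Phi$. Define
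\begin{equation}
\cA=(1-\Theta)(\alpha+\beta+\alpha\beta).
\end{equation}
This map is self-adjoint, has $\|\cA\|\le3$, and commutes with $X\mapsto X^\dagger$ and with conjugation by $g$. By Eq.~\eqref{causal}, every causal map has $\Tr\,W=d$ and $\Tr\,\Phi W=1/d$. Hence $\Theta\Delta=0$, and $\xi=\|(1+\cA)\Delta\|_2$.

Let $P$ be the projector onto the support of $W$, of rank $r$, and let $Q=\id-P$. The map
\begin{equation}
\Pi(X)=X-QXQ=PX+QXP
\end{equation}
is the orthogonal projection onto a subspace $\cS$ of matrices of rank at most $2r$. Our first condition is
\begin{equation}\label{cond1}
\|\Pi\cA\Pi\|\le\tfrac12 .
\end{equation}
When it holds, $1+\Pi\cA\Pi$ has an inverse on $\cS$ of norm at most $2$. We may then define $Y\in\cS$ and $H$ by
\begin{equation}\label{defH}
Y+\Pi\cA Y=P,\qquad H=\cA Y .
\end{equation}
Both are Hermitian, $\|Y\|_2\le2\sqrt r$, and $Y=\Pi(\id-H)$. Our second condition is
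\begin{equation}\label{cond2}
\|H\|\le\tfrac12 .
\end{equation}

\emph{Eqs.~\eqref{cond1} and~\eqref{cond2} imply Eq.~\eqref{stable}, and hence passive identifiability.} To see this, consider the certificate
\begin{equation}
Z=\id-(1+\cA)Y=Q(\id-H)Q\ge\tfrac12Q .
\end{equation}
Since $Q\Delta Q=QW'Q\ge0$ and $\Tr\,\Delta=0$,
\begin{align}
\|Q\Delta Q\|_1&\le2\langle Z,\Delta\rangle=-2\langle Y,(1+\cA)\Delta\rangle\nonumber\\
&\le4\sqrt r\,\xi .
\end{align}
The rest of $\Delta$ satisfies
\begin{equation}
(1+\Pi\cA\Pi)\Pi\Delta=\Pi(1+\cA)\Delta-\Pi\cA(Q\Delta Q),
\end{equation}
so that $\|\Pi\Delta\|_2\le2(\xi+12\sqrt r\,\xi)$. As $\Pi\Delta$ has rank at most $2r$, we obtain $\|\Delta\|_1\le41r\xi$. Eq.~\eqref{xi} completes the argument.

\subsection{Concentration for random causal maps}\label{concentration}

This section collects the probabilistic tools. Rearrange the entries of the $dr\times d^2$ isometry $J$ into the $n\times r$ matrix
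\begin{equation}
R_{ijb,f}=\frac{\sqrt r}{d}\,J_{bf,ij}.
\end{equation}
Then $W=(d/r)RR^\dagger$ and $\|R\|_2^2=r$. The distribution of $R$ is invariant under separate unitaries on $DC$, on $B$ and on $F$. We set
\begin{equation}
\epsilon=\sqrt{r/n}+d^{-1/4}.
\end{equation}
The hypothesis $d\le r\le\kappa d^3$ gives $\epsilon\le\kappa^{1/2}+\kappa^{1/8}$. By choosing $\kappa$, we may thus take $\epsilon$ to be below any given constant, and $d$ to be correspondingly large. An event is called \emph{typical} if its probability is $1-O(e^{-d^2})$.

Lipschitz constants refer to the Hilbert-Schmidt distance between arguments. A real $L$-Lipschitz function of a Haar unitary of size $k$ deviates from its mean by more than $t$ with probability at most $2e^{-c_0kt^2/L^2}$, for an absolute $c_0>0$~\cite{Meckes}. Taking $J$ to be $d^2$ columns of such a unitary, with $k=dr$, we find for an $L$-Lipschitz function $\varphi$ of $R$ that
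\begin{equation}\label{levy}
\Pr\big(|\varphi-\Ex\varphi|>t\big)\le2e^{-c_0nt^2/L^2}.
\end{equation}

We use this mainly in the following uniform version. \emph{Let $\Omega$ be an event of probability at least $1/2$. Let $\varphi(R;z_1,\dots)$ be linear or antilinear in each of at most three vectors, whose dimensions sum to at most $N$, where $N\ge d^2$. Suppose that, for all unit $z_i$, it is $L$-Lipschitz on $\Omega$ and $\Ex[\varphi|\Omega]=0$. Then, on $\Omega$ and outside an event of probability $e^{-d^2}$,}
\begin{equation}\label{uniform}
\sup_{\|z_i\|=1}|\varphi|\lesssim L\sqrt{N/n}.
\end{equation}
Indeed, for fixed $z_i$, extend ${\rm Re}\,\varphi$ from $\Omega$ to an $L$-Lipschitz function $\tilde\varphi$ of all $R$. The conditional mean of $\tilde\varphi$ vanishes, so $|\Ex\tilde\varphi|\le2\,\Ex|\tilde\varphi-\Ex\tilde\varphi|\lesssim L/\sqrt n$. The supremum is at most twice the maximum of $|{\rm Re}\,\varphi|$ over a product of $1/6$-nets of the unit spheres, which needs at most $13^{2N}$ points. Eq.~\eqref{levy} and a union bound give Eq.~\eqref{uniform}.

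Applying Eq.~\eqref{uniform} to $z_1^\dagger Rz_2$ shows that typically $\|R\|\lesssim1$. On that event, $z_1^\dagger(R^\dagger R-\id)z_2$ is $O(1)$-Lipschitz, and it has mean zero by unitary invariance on $F$. A second application, with $N=2r+d^2$, shows that
\begin{equation}
\Omega_0=\big\{\|R^\dagger R-\id\|\le\tfrac12\big\}
\end{equation}
is typical. On $\Omega_0$ we have $P=R(R^\dagger R)^{-1}R^\dagger$ and $\|R(R^\dagger R)^{-1}\|\le\sqrt2$.

\subsection{The role of product vectors}\label{product}

We now record the property of passive observation on which the proof rests. Call a vector on $DCB$ a \emph{product vector} if it factorizes across at least one of the three bipartitions. For a matrix $M$ with $n$ columns, let $\|M\|_\otimes$ be the maximum of $\|Mw\|$ over unit product vectors $w$. If all columns of $X$ are product vectors, then $\|MX\|_2\le\|M\|_\otimes\|X\|_2$.

For any vectors $z,v$, the matrices $\alpha(zv^\dagger)$, $\beta(zv^\dagger)$ and $\alpha\beta(zv^\dagger)$ have entries
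\begin{equation}
z_{ljb}\bar v_{kib'},\qquad z_{ikb}\bar v_{jlb'},\qquad z_{lkb}\bar v_{jib'}.
\end{equation}
Their columns therefore factorize across $D|CB$, $C|DB$ and $B|DC$ respectively. The columns of $\id$ and $\Phi$ factorize too. The cosine of the angle between these two operators is $1/d\le1/2$, so
\begin{equation}\label{twirl}
\|M\,\Theta(X)\|_2\le2\|M\|_\otimes\|X\|_2 .
\end{equation}
Altogether, for all unit vectors $z$ and $v$,
\begin{equation}\label{columns}
\|M\,\cA(zv^\dagger)\|_2\le9\|M\|_\otimes .
\end{equation}

This is useful because product vectors have only $O(d^2)$ parameters. For each bipartition, apply Eq.~\eqref{uniform} to $z_1^\dagger R^\dagger(z_2\otimes z_3)$, with $N=r+d+d^2$. We find that, typically,
\begin{equation}\label{incoherent}
\|P\|_\otimes\le\sqrt2\,\|R^\dagger\|_\otimes\lesssim\epsilon .
\end{equation}

\subsection{The first condition}\label{first}

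We show here that typically $\|\Pi\cA\Pi\|\lesssim\epsilon$, which gives Eq.~\eqref{cond1}. Since $\|\Pi X\|_2\le\|PX\|_2+\|PX^\dagger\|_2$, Eqs.~\eqref{twirl} and~\eqref{incoherent} give $\|\Pi\Theta\|\lesssim\epsilon$. It remains to bound $\langle X,\pi X'\rangle$ for $X,X'\in\cS$ and $\pi\in\{\alpha,\beta,\alpha\beta\}$.

On $\Omega_0$, every $X\in\cS$ is a sum $RM_1+M_2^\dagger R^\dagger$ with $\|M_i\|_2\le\sqrt2\|X\|_2$. Thus $\langle X,\pi X'\rangle$ consists of four inner products. In each, one tensor carries $R$ or $\bar R$ on a set $I$ of three slots, and the other carries $R$ or $\bar R$ on a set $I'$. Here $I$ is the first or the last three slots, and $I'$ is the image under $\pi$ of one of these two sets. In every case $I\cap I'$ contains one or two slots.

Let $c$ label the slots in $I\cap I'$. It takes $m\in\{d,d^2\}$ values. Let $s$ and $s'$ label $I\setminus I'$ and $I'\setminus I$, each taking $q=n/m$ values, and let $e$ label the remaining slots. The inner product is
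\begin{equation}
\sum R^{(1)}_{cs,f}\,R^{(2)}_{cs',f'}\,M_{f,s'e}\,M'_{f',se}.
\end{equation}
Here $R^{(1)}$ and $R^{(2)}$ are copies of $R$, and $M$ and $M'$ are the coefficient matrices, all up to conjugation and reordering of slots. Its modulus is at most $\|\Xi\|\,\|M\|_2\|M'\|_2$, where
\begin{equation}
\Xi=\sum_{c=1}^mL_c\otimes L'_c ,
\end{equation}
with $(L_c)_{fs}=R^{(1)}_{cs,f}$ and $(L'_c)_{s'f'}=R^{(2)}_{cs',f'}$. There are twelve such matrices $\Xi$, and it suffices to show that each typically has $\|\Xi\|\lesssim\epsilon$.

We write $\Xi=\Xi(R,R)$, a real-bilinear function of the two copies. The operator Cauchy-Schwarz inequality, applied in the two possible orders, gives
\begin{align}
\|\Xi(R,R')\|&\le\|R\|\,\|R'\|,\label{cs1}\\
\|\Xi\|^2&\le\Big\|\sum_cL_c^\dagger L_c\Big\|\,\Big\|\sum_cL'_cL_c'^\dagger\Big\| .\label{cs2}
\end{align}
By Eq.~\eqref{cs1}, $\Xi$ is $O(1)$-Lipschitz in operator norm on $\Omega_0$.

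By unitary invariance, the entries of $R$ conditioned on $\Omega_0$ have the same second moments as those of an $n\times r$ matrix $G$ of independent complex Gaussians of variance $1/n$. If both copies or neither are conjugated, the mean of $\Xi$ vanishes. Otherwise $\pi$ fixes the slots in $I\cap I'$, and the mean is $m/n$ times a permutation matrix. In either case,
\begin{equation}\label{mean}
\big\|\Ex[\Xi|\Omega_0]\big\|=\big\|\Ex\,\Xi(G,G)\big\|\le1/d .
\end{equation}

\emph{Small rank, $r\le d^{3/2}$.} If $m=d^2$, apply Eq.~\eqref{uniform} to $z_1^\dagger(\Xi-\Ex[\Xi|\Omega_0])z_2$ with $N=2dr$. This gives $\|\Xi\|\lesssim d^{-1/4}$. If $m=d$, each factor in Eq.~\eqref{cs2} is the squared norm of a $d^2\times dr$ rearrangement of $R$. By Eq.~\eqref{uniform}, it is typically $O((d^2+dr)/n)$, so $\|\Xi\|\lesssim d^{-1/2}$.

\emph{Large rank, $r>d^{3/2}$.} We compare $R$ with $G$, using two known facts. First, a $k\times l$ matrix of independent Gaussians of variance $1/n$ has expected squared norm $O((k+l)/n)$. For $k\ge l$, its singular values are $\sqrt{k/n}\,[1+O(\sqrt{l/k})]$ with probability $0.99$~\cite{Vershynin}. Second, a centred $k\times k$ matrix $X$ with jointly Gaussian entries satisfies~\cite{BBvH}
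\begin{equation}\label{free}
\Ex\|X\|\lesssim\sigma+\sigma'(\log k)^{3/2},
\end{equation}
where $\sigma^2=\max(\|\Ex XX^\dagger\|,\|\Ex X^\dagger X\|)$ and $\sigma'^2$ is the operator norm of the covariance matrix of the entries.

Let $G'$ be an independent copy of $G$, and let $G_\pm=(G\pm G')/\sqrt2$. Then
\begin{equation*}
\Xi(G,G)-\Xi(G',G')=\Xi(G_+,G_-)+\Xi(G_-,G_+).
\end{equation*}
Since $G_+$ and $G_-$ are again independent copies of $G$, Jensen's inequality and Eq.~\eqref{mean} give
\begin{equation}
\Ex\|\Xi(G,G)\|\le1/d+2\,\Ex\|\Xi(G,G')\| .
\end{equation}
For fixed $G'$, the $qr\times qr$ matrix $\Xi(G,G')$ is Gaussian, with
\begin{align*}
\sigma^2&=\max\Big(\frac qn\Big\|\sum_cL'_cL_c'^\dagger\Big\|,\ \frac rn\Big\|\sum_cL_c'^\dagger L'_c\Big\|\Big),\\
\sigma'^2&=\frac1n\big\|\big(\langle L'_c,L'_{c'}\rangle\big)_{cc'}\big\| .
\end{align*}
The three norms are the squared norms of rearrangements of $G'$, of sizes $q\times mr$, $n\times r$ and $m\times qr$. Averaging over $G'$ gives $\Ex\sigma^2\lesssim r/n+1/m^2$ and $\Ex\sigma'^2\lesssim(m+qr)/n^2\lesssim1/d$. Eq.~\eqref{free} now yields $\Ex\|\Xi(G,G)\|\lesssim\epsilon$.

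We may take $J$ to be the polar factor of the $dr\times d^2$ rearrangement of $G$. Then $G=(T_{DC}\otimes\id_B)R$, where $\|T_{DC}-\id\|\lesssim\sqrt{d/r}\le d^{-1/4}$ with probability $0.99$. By Eq.~\eqref{cs1} and Markov's inequality, $R$ lies in $\Omega_0$ and has $\|\Xi(R,R)\|\lesssim\epsilon$ with probability at least $3/4$. An $O(1)$-Lipschitz extension of $\|\Xi\|$ from $\Omega_0$ therefore has median $O(\epsilon)$. By Eq.~\eqref{levy}, it is typically $O(\epsilon)$, as required.

\subsection{The second condition}\label{second}

It remains to prove Eq.~\eqref{cond2}. The difficulty is that our bound on the Lipschitz constant of $H$ involves the very quantity $h=\|H\|$ that we wish to control. We therefore work with
\begin{equation}
\hat H=\frac{H}{1+h},
\end{equation}
and apply Eq.~\eqref{uniform} twice.

Let $\Omega_1\subseteq\Omega_0$ be the typical event on which Eqs.~\eqref{cond1} and~\eqref{incoherent} hold. It is invariant under $R\mapsto-R$, which leaves $H$ unchanged. It is also invariant under $R\mapsto gR$, with $g$ as in Eq.~\eqref{group}, which takes $H$ to $gHg^\dagger$.

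Take $R,R'\in\Omega_1$, let primes mark quantities built from $R'$, and put $\delta=\|R'-R\|_2$. From $QR=0$ we get $QP'=Q(R'-R)(R'^\dagger R')^{-1}R'^\dagger$. This and the same identity with $R$ and $R'$ exchanged give
\begin{equation}\label{deltaP}
\|P'Q\|_2\le\sqrt2\,\delta,\qquad\|Q'P\|_2\le\sqrt2\,\delta .
\end{equation}
Note also that $P'-P=P'Q-Q'P$.

Write $\Lambda=\id-H$, so that $Y=\Pi\Lambda$. Then $Y'-Y=\nu+\tau$, where
\begin{align}
\nu&=(\Pi'-\Pi)\Lambda\nonumber\\
&=(P'-P)\Lambda Q+Q'\Lambda(P'-P),\label{nu}\\
\tau&=-\Pi'\cA(Y'-Y)\in\cS' .
\end{align}
Since $\tau+\Pi'\cA\tau=-\Pi'\cA\nu$, Eq.~\eqref{cond1} gives
\begin{equation}\label{tau}
\|\tau\|_2\le6\|\nu\|_2\lesssim(1+h)\delta .
\end{equation}
Hence $\|H'-H\|\lesssim(1+h)\delta$. Using $|h'-h|\le\|H'-H\|$, we also have
\begin{equation}\label{normalize}
\|\hat H'-\hat H\|\le\frac{2\|H'-H\|}{1+h}.
\end{equation}
Thus $\hat H$ is $O(1)$-Lipschitz in operator norm on $\Omega_1$.

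For the first application of Eq.~\eqref{uniform}, consider $z_1^\dagger R^\dagger\hat H(z_2\otimes z_3)$ for each bipartition. It is $O(1)$-Lipschitz on $\Omega_1$, and it has mean zero there because it is odd under $R\mapsto-R$. With $N=r+d+d^2$, we find that typically $\|R^\dagger\hat H\|_\otimes\lesssim\epsilon$. The event $\Omega_2\subseteq\Omega_1$ on which
\begin{equation}\label{PH}
\|PH\|_\otimes\lesssim\epsilon(1+h)
\end{equation}
is therefore typical. It is again invariant under $R\mapsto gR$, since $g$ preserves product vectors.

On $\Omega_2$, the Lipschitz constant improves by a factor $\epsilon$. Let $R,R'\in\Omega_2$, let $z,v$ be unit vectors, and put $\Gamma=\cA(zv^\dagger)$. Then
\begin{equation}
z^\dagger(H'-H)v=\langle\Gamma,\tau\rangle+\langle\Gamma,\nu\rangle .
\end{equation}
Eq.~\eqref{columns} applies to both $\Gamma$ and $\Gamma^\dagger=\cA(vz^\dagger)$. With Eq.~\eqref{incoherent} it gives $\|\Pi'\Gamma\|_2\lesssim\epsilon$, so $|\langle\Gamma,\tau\rangle|\lesssim\epsilon(1+h)\delta$ by Eq.~\eqref{tau}.

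Each term of $\nu$ in Eq.~\eqref{nu} is of the form $(P'-P)\Lambda Q''$ with $Q''\in\{Q,Q'\}$, or is the adjoint of such a matrix. Taking the adjoint only exchanges $\Gamma$ and $\Gamma^\dagger$. Using $P'-P=P'Q-Q'P$, we have
\begin{align}
|\langle\Gamma,(P'-P)\Lambda Q''\rangle|\le{}&\|P'\Gamma\|_2\,\|P'Q\|_2\,\|\Lambda\|\nonumber\\
&+\|Q'P\|_2\,\|P\Lambda Q''\Gamma^\dagger\|_2 .\label{twoterms}
\end{align}
Moreover, by Eqs.~\eqref{incoherent} and~\eqref{PH},
\begin{align*}
\|P\Lambda Q''\|_\otimes&\le\|P\|_\otimes+\|PH\|_\otimes+\|\Lambda\|\,\|\id-Q''\|_\otimes\\
&\lesssim\epsilon(1+h).
\end{align*}
By Eqs.~\eqref{columns} and~\eqref{deltaP}, both terms in Eq.~\eqref{twoterms} are then $O(\epsilon(1+h)\delta)$. Hence $\|H'-H\|\lesssim\epsilon(1+h)\delta$, and Eq.~\eqref{normalize} shows that $\hat H$ is $O(\epsilon)$-Lipschitz on $\Omega_2$.

Finally, $\Ex[\hat H|\Omega_2]$ commutes with every $g$, so it lies in the range of $\Theta$. But $\Theta\hat H=0$ by the definition of $\cA$, so this mean vanishes. We apply Eq.~\eqref{uniform} to $z^\dagger\hat Hv$, with $N=2n$ and $L=O(\epsilon)$, and conclude that typically
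\begin{equation}
\frac{h}{1+h}=\|\hat H\|\lesssim\epsilon .
\end{equation}
For small enough $\kappa$ this gives $h\le1/2$. Both conditions of section~\ref{certificate} are therefore typical, which proves the first two claims of Result~1.

\subsection{Failure at high rank}

The converse is a dimension count. Consider the Hermitian operators $\Delta$ that have $\Tr_B\Delta=0$ and contribute nothing to Eq.~\eqref{data}. The first requirement imposes $d^4$ real linear conditions. The second imposes at most $d^2(d+1)^2/4$ more for each of the $d^2-1$ traceless basis operators on $B$. The total is at most
\begin{equation*}
d^4+\tfrac14(d^2-1)d^2(d+1)^2<\tfrac14d^4(d+2)^2 .
\end{equation*}
The Hermitian operators on the support of $W$ form a real space of dimension $r^2$. If $r\ge d^2(d+2)/2$, this space contains a nonzero $\Delta$ that meets both requirements. For small real $t\neq0$, the operator $W+t\Delta$ is then a different causal map with the same data.

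\section{Combinations of a channel and a state}\label{combinations}

\subsection{An algebraic criterion}\label{criterion}

In this section, we derive a sufficient condition for all combinations of a given channel and state to be passively identifiable.

A decomposition $W=\sum_f\ket{w_f}\bra{w_f}$ defines bilinear maps $K_f(x,y)=(\bra{\bar x}_D\bra{\bar y}_C)\ket{w_f}$ with values in $\mathbb{C}^d$. The function $\sum_fK_f(x,y)K_f(x,y)^\dagger$ determines $W$, and its restriction to $y=\bar x$ is $\omega(x)$. Eq.~\eqref{causal} becomes
\begin{equation}\label{norm}
\sum_f\|K_f(x,y)\|^2=\|x\|^2\,\bra{\bar y}\rho_C\ket{\bar y}.
\end{equation}
The data fix $\rho_C$, since $\Tr\,\omega(\psi)=\bra\psi\rho_C\ket\psi$. We will use the fact that a polynomial in $(x,y)$ that vanishes for $y=\bar x$ vanishes identically.

Define the $d\times(a+b)$ matrix
\begin{equation}
M(x,y)=[\,U_1x,\dots,U_ax,\ V_1y,\dots,V_by\,],
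\end{equation}
where $a+b\le d$. The combinations are precisely the causal maps for which
\begin{equation}\label{twopath}
K_f(x,y)=M(x,y)\,c_f,\qquad c_f=\begin{pmatrix}\lambda_f(y)\\ \mu_f(x)\end{pmatrix},
\end{equation}
with linear maps $\lambda_f:\mathbb{C}^d\to\mathbb{C}^a$ and $\mu_f:\mathbb{C}^d\to\mathbb{C}^b$. For example, the partial swap has $K_f=d^{-1/2}(\cos\theta\,y_f\,x+i\sin\theta\,x_f\,y)$.

\emph{All combinations are passively identifiable if}
\begin{itemize}
\item[(A)] \emph{the maximal minors of $M(x,y)$ are not all zero and have no nonconstant common factor, and}
\item[(B)] \emph{the symmetric parts of the $ab$ matrices $T_{ij}=U_i^\dagger V_j$ are linearly independent.}
\end{itemize}

Let $W$ be a combination, and let $W'$ be any causal map with the same data. We first show that $W'$ is also a combination. Each $K'_f(x,\bar x)$ lies in the range of $\omega(x)$, and hence in the column span of $M(x,\bar x)$. The minors of order $a+b+1$ of $[M,K'_f]$ thus vanish for $y=\bar x$, and so identically. It follows that $K'_f=Mc'_f$ for a unique vector $c'_f$ of rational functions.

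By Cramer's rule, the reduced denominator of each entry of $c'_f$ divides every maximal minor of $M$. By (A), the entries are polynomials. Rescaling $x$ and $y$ and using uniqueness shows that the first $a$ entries have degree $(0,1)$ in $(x,y)$ and the last $b$ have degree $(1,0)$. This is the form~\eqref{twopath}.

We next show that the two combinations coincide. Let
\begin{equation}
\Sigma(x,y)=\sum_fc'_fc_f'^\dagger-\sum_fc_fc_f^\dagger .
\end{equation}
Equality of the data means that $M\Sigma M^\dagger=0$ for $y=\bar x$. Since $M(x,\bar x)$ has independent columns for a dense set of $x$, we get $\Sigma(x,\bar x)=0$. Each diagonal block of $\Sigma$ depends on only one of $x$ and $y$, so it vanishes identically. The entries of the upper off-diagonal block have the form $x^\dagger S_{ij}y$. They vanish for $y=\bar x$, so each $S_{ij}$ is antisymmetric.

Both maps obey Eq.~\eqref{norm} with the same $\rho_C$. Hence $\Tr\,M\Sigma M^\dagger=0$ for all $x$ and $y$, that is,
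\begin{equation}
\sum_{ij}(x^\dagger S_{ij}y)\,\overline{(x^\dagger T_{ij}y)}+{\rm c.c.}=0 .
\end{equation}
An operator whose expectation vanishes on all product vectors is zero. Regarding $S_{ij}$ and $T_{ij}$ as vectors in $\mathbb{C}^d\otimes\mathbb{C}^d$, we obtain
\begin{equation}
\sum_{ij}\big(\ket{S_{ij}}\bra{T_{ij}}+\ket{T_{ij}}\bra{S_{ij}}\big)=0 .
\end{equation}
Multiplying on the right by the projector onto the symmetric subspace leaves $\sum_{ij}\ket{S_{ij}}\bra{T^{\rm sym}_{ij}}=0$. By (B), every $S_{ij}$ vanishes. Thus $\Sigma=0$ and $W'=W$.

\subsection{Noisy mechanisms}

We now prove Result~2(i). The phrase ``almost every'' refers to the Haar measure on the two isometries formed by stacking the $U_i$ and stacking the $V_j$.

For (A), first let the $U_i$ and $V_j$ be arbitrary matrices. For fixed nonzero $x$ and $y$, the matrix $M(x,y)$ is a surjective linear function of them. The rank-deficient $d\times(a+b)$ matrices have complex codimension $d-a-b+1\ge2$. Hence the tuples $(U_i,V_j,x,y)$ with $x,y\ne0$ and $M$ rank-deficient have codimension at least two. By the theorem on the dimension of fibres, for $(U_i,V_j)$ outside a proper algebraic subset, the pairs $(x,y)$ at which $M$ is rank-deficient also have codimension at least two. Including the sets $x=0$ and $y=0$ does not change this.

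A common factor of the minors would vanish on a hypersurface, so (A) holds almost surely for Gaussian matrices. Haar isometries are obtained from Gaussian ones by multiplying on the right by invertible matrices. This is a linear change of the variables $x$ and $y$, which preserves (A).

Condition (B) is the nonvanishing of a Gram determinant, which is real-analytic on the connected manifold of pairs of isometries. One example therefore suffices. Let $\mathsf X$ and $\mathsf Z$ be the shift and clock matrices. If $b\le a$, take $U_i=\mathsf Z^{-i}/\sqrt a$ and $V_j=\mathsf X^j/\sqrt b$. The matrix $\mathsf Z^i\mathsf X^j$ occupies the $j$th cyclic diagonal, and its transpose occupies the $(-j)$th. These $2b$ diagonals are distinct because $2b<d$. On each of them, the $a$ powers of $\mathsf Z$ are linearly independent. If $a<b$, exchange the roles of $\mathsf X$ and $\mathsf Z$.

\subsection{Unitary channels and maximally entangled states}

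For $a=b=1$, condition (B) says that $U^\dagger V$ is not antisymmetric. After a change of variables, the maximal minors of $[Ux,Vy]$ are $x_iy_j-x_jy_i$. For $d\ge3$ these include non-proportional irreducible polynomials, so (A) holds. This proves Result~2(ii) for $d\ge3$.

For qubits there is a single minor and (A) fails, but symmetry of $U^\dagger V$ can take its place. A symmetric unitary can be written as $U^\dagger V=uu^T$ with $u$ unitary. The substitutions $x\to ux$ and $y\to\bar uy$, with a change of basis on $B$, reduce the problem to $U=V=\id$.

For real $x$, the range of $\omega(x)$ is then spanned by $x$. Hence $K'_f(x,x)$ is parallel to $x$ for all real $x$, and so for all complex $x$. It therefore equals $\ell(x)x$ for a linear form $\ell$, and the symmetric part of $K'_f$ is $[\ell(y)x+\ell(x)y]/2$. In two dimensions, the antisymmetric part is
\begin{equation}
\det[x,y]\,v=\det[v,y]\,x+\det[x,v]\,y
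\end{equation}
for some vector $v$. Thus $K'_f$ has the form~\eqref{twopath}. The second half of the argument in section~\ref{criterion} applies unchanged, which completes Result~2(ii).

For Result~2(iii), let $d\ge3$, and let $W'$ be a probabilistic mixture of any direct cause and any common cause with the same data as $W$. Its $K'_f$ can be chosen to be of the forms $\ell(y)U'x$ and $\ell(x)V'y$, for linear forms $\ell$ and matrices $U',V'$. By (A), each also equals $\lambda'_f(y)Ux+\mu'_f(x)Vy$. For the first form, evaluating at a nonzero $y$ with $\ell(y)=\lambda'_f(y)=0$ gives $\mu'_f=0$. For the second, we find $\lambda'_f=0$ in the same way. The same is true of $W$, so the off-diagonal block of $\Sigma$ vanishes without appeal to (B), and $W'=W$.

\section{Mixtures with a biased marginal}\label{biased}

Finally, we prove Result~3. The data fix $\rho_C$, so two mixtures with the same data differ by an operator of the form
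\begin{equation}
\Delta=\id_D\otimes X_{CB}+\rho_C\otimes Y_{DB}.
\end{equation}
Take any matrix element on $B$, and let $X$ and $Y$ be the resulting operators on $C$ and $D$. Equality of the data gives
\begin{equation}
\langle\psi|\psi\rangle\bra\psi X\ket\psi+\bra\psi\rho_C\ket\psi\bra\psi Y^T\ket\psi=0 .
\end{equation}
This is a polynomial identity in which $\psi$ and $\bar\psi$ may be treated as independent variables. The polynomial $\langle\psi|\psi\rangle$ is irreducible for $d\ge2$. It does not divide $\bra\psi\rho_C\ket\psi$ when $\rho_C\ne\id/d$, so it must divide $\bra\psi Y^T\ket\psi$. Hence $Y=t\id$ for some number $t$, and then $X=-t\rho_C$. The two contributions to this matrix element of $\Delta$ cancel. Since the matrix element was arbitrary, $\Delta=0$.

\end{document}
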